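\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\title{The Eleven-Point Problem for the Stephenson II Six-Bar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a generic eleven-point function generation problem for the Stephenson~II six-bar linkage has exactly $1{,}522{,}476$ complex solutions, which form $253{,}746$ triples of cognate linkages. Previously there was only a numerical estimate, $1{,}521{,}037$. The proof has three steps. We express the count through two equivariant degrees of the variety of four-bar coupler curves. We compute the first from heights on elliptic surfaces. We compute the second by degenerating the variety along a circle, where it breaks into seven components whose degrees, with multiplicity, add up to Alt's number $1442$.
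\end{abstract}

\section{Introduction}

Exact synthesis of linkages is a problem of interpolation: a family of mechanisms with $n$ parameters must meet $n$ generic conditions, and one wants the number of solutions. For four-bar linkages the classical instance is Alt's problem \cite{Alt}. Its answer, $1442$ coupler curves through nine points, was found numerically by Wampler, Morgan and Sommese \cite{WMS} and recently proved by Brysiewicz \cite{Br}. Here we solve a six-bar problem whose exact answer was, to our knowledge, not known even numerically.

A \emph{Stephenson II function generator} has two fixed pivots $O$ and $O'$. Its input link is a rigid triangle $OAB$ turning about $O$, and its output link is a bar $O'P$. A second rigid triangle $DCP$ is joined to the input link by bars $AD$ and $BC$. The linkage has one degree of freedom, so it defines a relation between the rotation angles of the input and output links. Once $O$ and $O'$ are fixed it has eleven parameters. The \emph{eleven-point problem} asks for all linkages that realize eleven prescribed pairs of angles.

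Plecnik and McCarthy \cite{Pl,PM1} formulated this problem as a system of multihomogeneous degree $264{,}241{,}152$. By homotopy continuation they estimated that it has $1{,}521{,}037$ roots. This figure cannot be exact, because the solutions come in sets of six. The same system underlies their method for designing six-bar path generators \cite{PM2}. We determine its root count.

\begin{theorem}\label{thm:main}
For eleven generic pairs of angles there are exactly $1{,}522{,}476$ nondegenerate labeled Stephenson II function generators over $\mathbb C$, and each is a simple solution. They form $761{,}238$ linkages, in $253{,}746$ triples of cognates.
\end{theorem}

Seen from the input link, $ABCD$ is a four-bar with coupler point $P$. So we are counting coupler curves through eleven points that move with the two parameters of the output link. We obtain
\[
253{,}746=301{,}410-2\cdot 23{,}832 .
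\]
The first term is the count for generically moving points. The correction comes from two degenerate positions of the output link, in which all eleven points fall on a circle. To compute it we degenerate the variety of coupler curves along that circle, and exhibit components of the limit whose degrees add up to
\[
1442=947+406+2\cdot36+7+2\cdot1+4+4 .
\]
Brysiewicz's theorem then shows that no component is missing.

Closing a degeneration by matching lower bounds with a known total is also the strategy of \cite{Br}, where the bounds are certified numerically. The weighted degenerations in Lemma~\ref{lem:R} follow \cite{CH,Vak,BM}, and the heights are those of \cite{Sh}.

\subsection{AI statement and scope}
This paper was written by an AI system, without computer algebra or numerical computation. It relies on the computer-assisted theorem of \cite{Br} and on three classical Severi degrees. We do not address the number of real solutions.

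\subsection{Outline of paper}
Section~\ref{sec:setup} formulates the problem, and Section~\ref{sec:red} reduces it to two equivariant degrees. Section~\ref{sec:moving} computes the first. Section~\ref{sec:circle} lists the components of the degeneration. Section~\ref{sec:A} analyzes the largest component and ends with the proof of Theorem~\ref{thm:main}.

\section{Isotropic coordinates, six-bars, and coupler curves}\label{sec:setup}

We use isotropic coordinates $(z,w)$ on the plane, so a rotation multiplies $z$ and $w$ by reciprocal numbers. A labeled four-bar $\mathcal M$ has nine parameters, and its coupler curve has an equation $F_{\mathcal M}=\sum_{i,j\le3}c_{ij}z^iw^j$. Let $\cC\subset\PP^{15}$ be the closure of the set of these equations. It is invariant under affine changes of $z$ and of $w$, and under $z\leftrightarrow w$. We quote the following facts.

\begin{proposition}[{\cite[Theorem 1.1 and Sections 3--4]{Br}}]\label{prop:Br}\leavevmode
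\begin{enumerate}
\item[(a)] $\cC$ is irreducible of dimension $9$ and degree $1442$. A generic member comes from exactly six labeled four-bars, which form three Roberts cognates.
\item[(b)] Generically, coupler curves are exactly the images of genus one curves under two functions $z,w$ of degree three whose polar divisors are exchanged by a fixed-point-free involution.
\item[(c)] Let $A_1,A_2,A_3$ be affine-linear functions of $z+X$ and $w+Y$. Eliminating $X,Y$ from $zX=A_1$, $wY=A_2$, $zw+XY=A_3$ gives a member of $\cC$.
\end{enumerate}
\end{proposition}

Put $O=(0,0)$ and $O'=(1,1)$. If the input and output links turn through angles $\theta_1$ and $\theta_2$, set $\xi=e^{-i\theta_1}$ and $\eta=e^{i\theta_2}$. Let $(t,\tilde t)$ be the vector $O'P$ at $\theta_2=0$. In the frame of the input link, $P$ is the point
\begin{equation}\label{eq:P}
(z,w)=\bigl(\xi(1+t\eta),\ \xi^{-1}(1+\tilde t\eta^{-1})\bigr).
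\end{equation}
A labeled Stephenson II linkage is a triple $(\mathcal M,t,\tilde t)$. It is \emph{nondegenerate} if $t\tilde t\ne0$ and $\mathcal M$ traces an irreducible curve of bidegree $(3,3)$. It realizes $(\xi,\eta)$ if $F_{\mathcal M}$ vanishes at \eqref{eq:P}.

Each nondegenerate linkage realizes only a curve of pairs $(\xi,\eta)$. So for eleven generic pairs, no solution lies in a given proper closed subset of the parameter space. By Proposition~\ref{prop:Br}(a), it is enough to count triples $(F,t,\tilde t)$ with $F\in\cC$ and multiply by six.

\section{From six-bars to equivariant degrees}\label{sec:red}

Let a torus act diagonally on $\PP^{15}$, with equivariant hyperplane class $H$, so that a coordinate of weight $\alpha$ has class $H-\alpha$. For an invariant $9$-cycle $Z$, the integral $\int_ZH^{11}$ is a quadratic form in the weights \cite{EG}. If the weights are replaced by divisor classes on a surface, it computes $H^{11}$ on the associated bundle with fibre $Z$. We use two actions.

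For the first, give $c_{ij}$ the weight $i\alpha+j\beta$. Let $\mu_0$ be the coefficient of $\alpha\beta$ in $\int_\cC H^{11}$.

For the second, write
\[
F=\sum_{k=0}^3(zw-1)^k\phi_k,\qquad \phi_k\in\operatorname{span}\{z^i,w^i: i\le 3-k\},
\]
and put $F_k(z)=z^{3-k}\phi_k(z,1/z)$. This is a binary form of degree $6-2k$. The $7+5+3+1$ coefficients of the $F_k$ are linear coordinates on $\PP^{15}$. Give those of $F_k$ the weight $k$, and put $\mu(Z)=\int_ZH^{11}$. Let $\mathcal X\subset\PP^{15}\times\mathbb A^1$ be the closure of
\[
\bigl\{\bigl((\eps^kF_k)_k,\eps\bigr): F\in\cC,\ \eps\neq0\bigr\}.
\]
Its fibre over $\eps=0$ is an invariant effective cycle $\cC_0$ of degree $1442$.

\begin{proposition}\label{prop:red}
The number of solutions $(F,t,\tilde t)$ is $\mu_0-2\mu(\cC_0)$, and all are simple.
\end{proposition}

\begin{proof}
Compactify $(t,\tilde t)$ to $\PP^1\times\PP^1$. The coordinates \eqref{eq:P} become sections of $\cO(1,0)$ and $\cO(0,1)$. On the associated bundle with fibre $\cC$, each pair $(\xi,\eta)$ defines a section of $H$, and $H^{11}=\mu_0$. The map $(\xi,\eta)\mapsto(z,w)$ is dominant unless $(t,\tilde t)$ is $(0,0)$ or $(\infty,\infty)$. So the sections have base points only over these two points, which are exchanged by a symmetry.

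Blow up $(0,0)$, and let $\eps$ be a local equation of the exceptional curve $e$. Since $zw-1=t\eta+\tilde t/\eta+t\tilde t$, the quotient $(zw-1)/\eps$ is regular. At each point of $e$ it is a nonconstant function of $\eta$, while $z=\xi$. Hence in the new fibre coordinates $\eps^kF_k$ the sections have no base point over $e$.

The resulting change in $H^{11}$ is local at the blown-up point. We may therefore compute it on a product of $\cC$ with a surface, where $H^{11}=0$ before the change. After the change, the family is pulled back from $\mathcal X/\mathbb G_m$, with unit weight $-e$. The equivariant class of $\mathcal X$ is that of $\cC_0$, so the change is $e^2\mu(\cC_0)=-\mu(\cC_0)$.

After both modifications there are no base points. Eleven generic sections therefore meet in finitely many points, which avoid any given proper closed subset. A generic linkage realizes a reduced curve, so generic smoothness shows that these points are simple.
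\end{proof}

\section{Coupler curves through moving points}\label{sec:moving}

\subsection{Freeing the point at infinity}
Let $\mathcal V\subset\PP^{15}$ be the closure of the $12$-dimensional family of irreducible genus one curves of bidegree $(3,3)$ on $\PP^1\times\PP^1$. On the normalization of such a curve put $L_1=z^*\cO(1)$, $L_2=w^*\cO(1)$ and $M=L_1\otimes L_2^{-1}$. Let $\cC'\subset\mathcal V$ be the closure of the locus where $M$ has order two.

On such a curve, translation by $M$ is an involution $\tau$ with $\tau^*L_2\cong L_1$. The two pencils then lie in the same three-dimensional space $H^0(L_1)$, so they share a section. Its divisor is a fibre $z=z_*$, and $\tau$ maps it to a fibre $w=w_*$. By Proposition~\ref{prop:Br}(b), coupler curves are the members with $(z_*,w_*)=(\infty,\infty)$.

Thus the closure of the graph of $(z_*,w_*)$ on $\cC'$ is a homogeneous bundle over $\PP^1\times\PP^1$ with fibre $\cC$. Let $a,b$ be the classes of the two rulings. On this bundle the coordinate $c_{ij}$ has class $H+(2i-3)a+(2j-3)b$. This is the first action of Section~\ref{sec:red}, with $(\alpha,\beta)=(-2a,-2b)$ and with $H-3a-3b$ in place of $H$. Since $H^9ab=1442$ and $H^{10}a=H^{10}b$,
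\begin{equation}\label{eq:mu0}
4\mu_0=(H-3a-3b)^{11}=H^{11}-66\,H^{10}a+990\cdot1442 .
\end{equation}

We compute the two unknown terms on one-parameter families. We need three Severi degrees of irreducible curves on $\PP^1\times\PP^1$ \cite{Vai,Vak}. There are $1920$ genus one curves of bidegree $(3,3)$ through twelve generic points. In bidegree $(2,3)$, there are $20$ genus one curves through ten points and $96$ rational curves through nine.

\subsection{One-parameter families}
\begin{lemma}\label{lem:fibres}
Let $B$ be the normalized curve of members of $\mathcal V$ through eleven generic points, or of members of $\cC'$ through ten. It carries a family of genus one stable maps with smooth total space. The singular fibres are:
\begin{enumerate}
\item[(i)] irreducible curves with one node;
\item[(ii)] smooth genus one curves with a rational tail of bidegree $(1,0)$, $(0,1)$ or $(1,1)$;
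\item[(iii)] only for $\cC'$, two rational curves meeting twice, of bidegrees $(1,0)+(2,3)$, $(0,1)+(3,2)$ or $(1,2)+(2,1)$.
\end{enumerate}
Every such stable map through the points occurs once. For $\cC'$, in types (i) and (ii), we require that $M$ have order two after it is twisted to have degree zero on the tail.
\end{lemma}

\begin{proof}
The curve $B$ meets only families of dimension at least $11$, respectively $10$, and meets them in general members. Reduced curves with $k$ components and total genus $g\le1$ move in dimension at most $12-k+g$. If this bound is attained, the general member is nodal \cite{Vak}. Nonreduced limits move in dimension at most $9$. So $(k,g)$ is $(1,1)$, $(1,0)$ or $(2,1)$, or, for $\cC'$ only, the curve is a general one with $(k,g)=(2,0)$ or $(3,1)$.

A contracted component can then occur only as a genus one tail on an irreducible rational curve that is not nodal. Dimension excludes this for $\mathcal V$. It is excluded for $\cC'$ because $M$ would specialize to the trivial bundle.

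In the remaining cases $H^1(L_i)=0$. So the space of stable maps is smooth over the stack of triples $(\text{curve},L_1,L_2)$, and the class of $M$ is independent of the smoothing parameters of the nodes. Suppose that $M$, twisted along the tails, has degree zero on every component. Then having order two is one transversal condition. It cuts the families (i) and (ii) properly, and it fails for the general member with $(k,g)=(2,0)$ or $(3,1)$.

This leaves the curves (iii), on which $M$ has degrees $(1,-1)$. If $t_1,t_2$ smooth the nodes, the nearby Jacobians are $\mathbb C^\times/(t_1t_2)^{\mathbb Z}$, and $M^{\pm1}=ut_1$ for a unit $u$. So $M$ has order two exactly on the smooth hypersurface $t_2=u^2t_1$.
\end{proof}

On the total space $L_i^2=0$ and $L_1L_2=H\cdot B$. Adding vertical divisors to make $M$ orthogonal to all fibre components gives its height \cite{Sh}:
\begin{equation}\label{eq:height}
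\hat h(M)=2\,H\cdot B-\#\{\text{tails of bidegree }(1,0)\text{ or }(0,1)\}-\tfrac12\#\{\text{fibres (iii)}\}.
\end{equation}
Let $\chi$ be the degree of the Hodge bundle. If there are no fibres (iii), Shioda's formula shows that $M$ is trivial on $\hat h/2-\chi$ fibres and $M^2$ on $2\hat h-\chi$ fibres. So $M$ has order two on $3\hat h/2$ fibres.

For $\mathcal V$ there are $2\cdot11\cdot20\cdot3=1320$ line tails. Hence
\begin{equation}\label{eq:H11}
H^{11}=\deg\cC'=\tfrac32(2\cdot1920-1320)=3780 .
\end{equation}
The same argument for a pencil of $(2,2)$-curves, where $\hat h=2$, shows that three of its members have $M$ of order two.

\begin{proposition}\label{prop:mu0}
We have $H^{10}a=3420$ and $\mu_0=301{,}410$.
\end{proposition}

\begin{proof}
Take $B$ in $\cC'$. There are $10\cdot96\cdot3=2880$ fibres (iii) containing a line of each ruling, and $\binom{10}5\binom52=2520$ others, so $8280$ in all. There are $\binom{10}3\cdot3\cdot4=1440$ tails of bidegree $(1,1)$. Since $M$ is torsion, \eqref{eq:height} shows that there are $7560-4140=3420$ line tails, $1710$ of each ruling.

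The Jacobian has the form $y^2=x(x^2+a_2x+a_4)$, with $M=(0,0)$. The coefficient $a_4$ is a section of the fourth power of the Hodge bundle. It vanishes simply at the fibres (iii) and nowhere else. So $\chi=8280/4=2070$.

Twist $L_i$ by every tail on which it has degree one, and contract the tails. At a fibre (iii) where $L_i$ has degrees $(0,3)$, also twist by the component of degree three. Call the result $L_i'$. These twists add $1$ and $4$, respectively, to the self-intersection, so
\[
L_i'^2=1710+1440+4\cdot2880=14670 .
\]
By Grothendieck--Riemann--Roch, the rank three direct image $V_i$ of $L_i'$ has degree $(14670-2070)/2=6300$. The involution $\tau$ exchanges the components of each fibre (iii), so $\tau^*L_2'$ and $L_1'$ agree on all fibres. Hence $V_2$ is $V_1$ twisted by a line bundle on $B$. That bundle has degree zero, and we ignore it.

The $i$th pencil is a map $\cO^2\to V_i$. It drops rank, simply, exactly at the $2880$ fibres (iii) where $L_i$ was twisted. Its saturation $U_i$ therefore has degree $2880$.

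The planes $U_1,U_2\subset V_1$ are distinct in every fibre. At a twisted fibre (iii), exactly one of them contains a section that vanishes on a component. At a fibre (ii) they have different base points. At any other fibre, equality would make $z$ a M\"obius transform of $w\circ\tau$, and such curves move in dimension at most nine. So $U_1\cap U_2$ is a line subbundle of degree $2\cdot2880-6300=-540$.

Its intersection with the first pencil $\cO^2$ has degree $-H^{10}a$, by the definition of $z_*$. At each of the $2880$ fibres where $L_1$ was twisted, the image of $\cO^2$ is spanned by the section that vanishes on a component. This section is not in $U_2$, so the intersection loses one degree at each such fibre. Thus $H^{10}a=540+2880=3420$. Now \eqref{eq:mu0} and \eqref{eq:H11} give $4\mu_0=3780-225{,}720+1{,}427{,}580=1{,}205{,}640$.
\end{proof}

\section{Degenerating to a circle}\label{sec:circle}

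Let $\Gamma$ be the circle $zw=1$, and put $G=z(zw-1)/\eps$. The points of $\cC_0$ are the limits of coupler curves in the coordinates $(z,G)$. We write them as $F_0+F_1G+F_2G^2+F_3G^3$.

\begin{theorem}\label{thm:census}
The components of $\cC_0$ are those in Table~\ref{tab}. Consequently $\mu(\cC_0)=23{,}832$.
\end{theorem}

\begin{table}[ht]\centering\small
\begin{tabular}{l|l|c|c|c}
&general member&multiplicity&degree&$\mu$\\\hline
$\cA$&a genus one curve \eqref{eq:A}&1&947&17622\\
$\cR$&$zG^2+F_1G+F_0$ with three nodes&1&406&5448\\
$\cD$&$F_0+F_1G$, where $F_0,F_1$ share two roots&2&36&330\\
$\cH_1$&$F_0+F_1G$, where $F_1$ has roots $a,b,\frac{a+b}2,\frac{2ab}{a+b}$&1&7&42\\
$\cH_2$&$F_0+F_1G$, where $F_1$ has roots $0,\infty,a,b$&2&1&6\\
$\cH_3$&$F_0+F_1G$, where $F_1$ has roots $0,a,a,b$&1&4&24\\
$\cH_4$&$F_0+F_1G$, where $F_1$ has roots $\infty,a,a,b$&1&4&24
\end{tabular}
\caption{The limit of the variety of coupler curves along a circle.}\label{tab}
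\end{table}

In this section we show that each family occurs with at least the stated multiplicity, and we compute the numbers for all but $\cA$. The proof is completed in Section~\ref{sec:A}. We use three observations.

\begin{enumerate}
\item Suppose that $z$ and $G$ converge along a branch of a family of coupler curves. Suppose that the limits satisfy an irreducible equation $F$ of weighted degree six, where $G$ has weight two. Then $F\in\cC_0$, because $F$ divides the limit equation.
\item Affine changes of $z$ and $w$ of size $\eps$ show that $\cC_0$ is invariant under adding a quadratic in $z$ to $G$.
\item Suppose that the general point of a component is reached by two families with different limits in $\cC$. Then the component has multiplicity at least two. To see this, take the closure of $\mathcal X|_{\eps\ne0}$ in $\cC\times\PP^{15}\times\mathbb A^1$ and push its special fibre forward.
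\end{enumerate}

We record equivariant degrees in the series $\Phi_Z(h)=\sum_nh^{-n-1}\int_ZH^n$. The coefficients of $h^{-10}$ and $h^{-12}$ are $\deg Z$ and $\mu(Z)$. Suppose that $Z$ is swept out birationally by a family of linear spaces with coordinates of classes $H-\alpha_i$. Then $\Phi_Z$ is the integral of $\prod(h-\alpha_i)^{-1}$ over the base of the family.

\subsection{Limits of degree one in $G$}
Put $\ell_p=x-p$ and $\ell_q=x-q$. If $x$ and $X$ are the rotations of its crank and coupler, a four-bar has the equation
\begin{equation}\label{eq:fourbar}
U\widetilde U=r,\qquad U=X-\ell_p,\qquad \widetilde U=\ell_q/x+\Lambda/X .
\end{equation}
Any $z\in\operatorname{span}(1,x,X)$ and $w\in\operatorname{span}(1,1/x,1/X)$ trace a coupler curve. If $(z,w)$ is within $O(\eps)$ of $\Gamma$, with deviations $\delta z$ and $\delta w$, then $G=(\delta z+z^2\delta w)/\eps$ in the limit.

\begin{lemma}\label{lem:linear}
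The rows of Table~\ref{tab} for $\cD$ and the $\cH_i$ give components of $\cC_0$ with the stated degree and $\mu$, and with at least the stated multiplicity.
\end{lemma}

\begin{proof}
\emph{The component $\cD$.} Take $\Lambda,r=O(\eps)$, and put $z=x-eU$ and $w=1/x-\tilde e\Lambda/X$. On the sheet $X\approx\ell_p$ we have $\delta z=-erx/\ell_q$ and $\delta w=-\tilde e\Lambda/\ell_p$. So $G$ has simple poles at $p$ and $q$ with arbitrary residues. The sheet $X\approx0$ traces the circle $(z+ep)(w-\tilde e)=(1+e)(1-\tilde eq)$. It meets $\Gamma$ at the roots of
\[
n=e(z-p)+\tilde ez(z-q)+e\tilde e(p-q)z,
\]
which is a general quadric. The limit in $\cC$ consists of the two circles and the lines $z=p$ and $w=1/q$. Hence $F_1=n\,(z-p)(z-q)$, and $F_0$ is $n$ times a general quartic. Exchanging $p$ and $q$ gives the same point of $\cD$ and a different limit in $\cC$. Finally, with $\nu$ the hyperplane class of $n\in\PP^2$,
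\[
\Phi_\cD=\int_{\PP^2}(h-\nu)^{-5}(h-1-\nu)^{-3}.
\]
So $\deg\cD=\binom92=36$ and $\mu(\cD)=6\binom{11}2=330$.

For each $\cH_i$ we construct a branch near $\Gamma$ on which $G$ has arbitrary polar parts at the roots of $F_1$. Then $F_0$ is arbitrary, and $F_1$ moves in a surface of some degree $d$. So $\Phi=d\,h^{-7}(h-1)^{-3}$, the degree is $d$, and $\mu=6d$.

\emph{The component $\cH_1$.} At $\Lambda=p$ and $r=q$, the curve \eqref{eq:fourbar} has sheets $X=-p$ and $X=x\ell_p/\ell_q$, which meet where $x^2=pq$. On the second sheet we can take $z=x-p$ and $w=1/z$. Changing $\Lambda$ and $r$ by $O(\eps)$ gives simple poles at $x=\pm\sqrt{pq}$ with independent residues. Adding multiples of $\eps X$ to $z$ and of $\eps/x$ to $w$ gives poles at $x=q$ and $x=0$. In the coordinate $z$ the poles are $a,b=-p\pm\sqrt{pq}$ and the harmonic and arithmetic means of $a$ and $b$.

Thus $F_1$ is the product of a binary quadric and its two partial derivatives. This is a cubic map on $\PP^2$ with two simple base points. It is generically injective, because the two pairs of roots are recognized by having equal products. So $d=9-2=7$.

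\emph{The component $\cH_2$.} Take $\Lambda,r=O(\eps)$. On the sheet $X\approx\ell_p$, to first order,
\[
\frac Ur=\frac x{\ell_q}-\frac{\Lambda x^2}{\ell_p\ell_q^2},\qquad \frac1X=\frac1{\ell_p}-\frac{rx}{\ell_p^2\ell_q}.
\]
Choose $z$ and $w$ affine in these two functions, with leading terms $z=a\ell_p/\ell_q$ and $w=1/z$. The corrections give poles at $z=0$ and $z=\infty$. Adding multiples of $\eps x$ to $z$ and of $\eps/x$ to $w$ gives poles at $z=a$ and $z=b=ap/q$. The forms $F_1$ fill a plane, so $d=1$.

The limit in $\cC$ contains $\Gamma$ and the lines $w=1/a$ and $z=b$. Exchanging $a$ and $b$ gives a different limit. Otherwise the limit would consist of $\Gamma$ and four such lines, and $F_1$ would have double roots at $a$ and $b$.

\emph{The components $\cH_3$ and $\cH_4$.} Take $p,\Lambda=O(\eps)$ and put $c=q-r$. On one sheet, to first order,
\[
\frac1X=\frac{\ell_q}{x(x-c)}+\frac{p\,\ell_q^2}{x^2(x-c)^2}+\frac{r\Lambda\,\ell_q}{x(x-c)^3}.
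\]
So we can take $z=x-c$, and $w=1/z$ to leading order. The corrections give a double pole at $x=0$ and a simple pole at $x=c$. Adding multiples of $\eps/x$ to $w$ and of $\eps X$ to $z$ gives simple poles at $x=0$ and $x=q$. This is $\cH_3$. Its form $F_1$ has bidegree $(2,1)$ in $(a,b)$, so $d=4$. Exchanging $z$ and $w$ gives $\cH_4$.
\end{proof}

\subsection{Rational double covers}
\begin{lemma}\label{lem:R}
The family $\cR$ is a component of $\cC_0$ of degree at least $406$. If its degree is $406$, then $\mu(\cR)=5448$.
\end{lemma}

\begin{proof}
In Proposition~\ref{prop:Br}(c) take $A_1=a+b(w+Y)$ and $A_2=a'+(z+X)/b$. Then
\[
X=\frac{bw^2+aw+z+a'b}{zw-1},\qquad Y=\frac{z^2/b+a'z+w+a/b}{zw-1}.
\]
On $\Gamma$ the numerators are $n/z^2$ and $n/(bz)$, where $n=z^3+a'bz^2+az+b$. Let the constant term of $A_3$ have size $\eps^{-2}$, and its other coefficients size $\eps^{-1}$. The limit is $czG^2+lnG+n^2$, with $c$ an arbitrary constant and $l$ an arbitrary linear form. Adding quadratics to $G$ gives $\cR$.

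A general member is thus a rational double cover of the $z$-line, together with a general function $G$ whose poles are bounded by $2z^*(\infty)+P+P'$. Here $P$ lies over $0$ and $P'$ over $\infty$. Up to scaling $G$, it is determined by the marked cover and the six zeros of $G$.

Let $Q$ be a smooth projective model of these data on which each $[F_k]$ is a morphism, with hyperplane class $H_k$. Then $H_2=0$. The family $\cR$ is birational to the conic bundle of scaling orbits in the $\PP^2$-bundle over $Q$ spanned by $F_0,F_1,F_2$. This conic bundle is linearly equivalent to $2\{F_1=0\}$ plus the preimage of the divisor $Q_0$ of zeros of $F_0F_2/F_1^2$. The first part has seven-dimensional image in $\PP^{15}$. Therefore
\[
\Phi_\cR=\int_{Q_0}\frac1{(h-H_0)(h-1-H_1)(h-2)},
\]
and each component of $Q_0$ contributes an effective cycle.

Let the cover $z=a+u+\eta/u$ split into two sheets as $\eta\to0$. Put $i$ zeros on the second sheet. Put the other zeros, and $k$ of the points $P,P'$, on the first. If $j=4-i-k>0$, then $G$ is $\eta^{-j}$ times larger on the second sheet than on the first. So we obtain a component of $Q_0$ of multiplicity $j$, birational to $\PP^1\times\PP^i\times\PP^{6-i}$.

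On this component the roots of $F_0$ are the six zeros. The roots of $F_1$ are $a$, taken $j$ times, the $i$ zeros on the second sheet, and $k$ fixed points. Its contribution is
\[
j^2\int_{\PP^i}(h-\nu)^{i-7}(h-1-\nu)^{-2}(h-2)^{-1}.
\]
For $i=0,1,2,3$, the sum of $j^2\binom2k$ is $38,18,6,1$. The integral has degree $\binom8i=1,8,28,56$, and it has $\mu=3\binom{10}i+4\binom9i+4\binom8i=11,98,391,920$. The totals are $406$ and $5448$. If $\deg\cR=406$, no other component of $Q_0$ contributes.
\end{proof}

\section{The double-circle component}\label{sec:A}

\subsection{A parameter space}
Forms in this section are binary forms in $x$. The linear forms $x_0$ and $x_\infty$ vanish at $0$ and $\infty$, so the quadric $x$ is $x_0x_\infty$. Put
\[
\sigma=\ell_p\ell_q,\qquad\delta=x^2-pq,\qquad W=\operatorname{span}(x,\sigma),\qquad N=\operatorname{span}(x_\infty\ell_p,\ x_0\ell_q).
\]
Equation \eqref{eq:fourbar} gives $X=(v+l)/(2\ell_q)$ and $\Lambda/X=(v-l)/(2x\ell_p)$, where $l=\sigma+(r-\Lambda)x$ and $v^2=\Delta:=l^2+4\Lambda x\sigma$. Take $z=x+2\eps eX$ and $w=1/x+2\eps\tilde e\Lambda/X$. In the limit $z=x$ and
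\[
G=(nv+n_-l)/\sigma,\qquad n=e\ell_p+\tilde ex\ell_q,\qquad n_-=e\ell_p-\tilde ex\ell_q .
\]
After adding a quadratic to $G$ and changing the sign of $l$, we find that $\cC_0$ contains the curves
\begin{equation}\label{eq:A}
\sigma G^2+2fG+F_0,\qquad F_0=(f^2-n^2\Delta)/\sigma,
\end{equation}
where
\begin{equation}\label{eq:cond}
n\in N,\quad l\in W,\quad \Delta\in l^2+\sigma W,\quad f(q)=l(q)n(q),\quad f(p)=-l(p)n(p).
\end{equation}
Let $\cA$ be the closure of this family. The conditions depend only on the class of $l$ in $W/\mathbb C\sigma$. When $x$ and $\sigma$ are independent we write this class as $\kappa x$, and then \eqref{eq:cond} means
\begin{equation}\label{eq:explicit}
f=\sigma m+\kappa xn_-,\qquad\Delta=\kappa^2x^2+\sigma c,\qquad \deg m\le2,\quad c\in W .
\end{equation}

Let $S$ be the blow-up of the $(p,q)$-surface $\PP^1\times\PP^1$ at $(0,\infty)$ and $(\infty,0)$, with exceptional curves $E_1$ and $E_2$. Let $\mathsf p,\mathsf q$ be the ruling classes, and put $y=\mathsf p+\mathsf q$, $E=E_1+E_2$ and $\lambda=y-E$. The class $\lambda$ is that of the pencil $pq=\text{const}$.

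On $S$, both $W$ and $N$ extend to rank two bundles of quadrics. The bundle $W$ is spanned by $x$ and $x^2+pq$, so its Chern roots are $0$ and $-\lambda$. The bundle $N$ contains $\delta$, and its generators become dependent only along $E_1$, so its Chern roots are $-\lambda$ and $-E_2$. Let $\mathbf B=\PP(N)$, with hyperplane class $\nu$. For divisors $D,D'$ on $S$,
\begin{equation}\label{eq:int}
\nu^3=0,\qquad\nu^2D=(y-E_1)\cdot D,\qquad\nu DD'=D\cdot D'.
\end{equation}

The data \eqref{eq:cond} form a bundle over all of $\mathbf B$. We use \eqref{eq:explicit} away from $E$, and near $E$ the roots of $\sigma$ are distinct. The fibre coordinates $m,\kappa$ have weight one, and $c$ has weight two. Add a coordinate $\gamma$ of weight one. We get a bundle $\mathbf Y$ of weighted projective spaces, with a rational map $\gamma^2\sigma G^2+2\gamma fG+F_0$ to $\cA$, defined by sections of $L=\cO(2)$. This map is birational. Indeed, a general curve determines $\sigma$ and $f$, its discriminant determines $n$ and $\Delta$, and the condition $n\in N$ orders $p$ and $q$.

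If $f=F_0=0$ then $\Delta=0$, and $m,\kappa,c$ all vanish. So the base scheme $\mathbf Z$ is defined by $F_0=0$ inside $\mathbf Y_\infty=\{\gamma=0\}$. It lies in the smooth locus, and $f$ defines a morphism $\mathbf Z\to\PP^4$. Let $H_1$ be its hyperplane class. On $\mathbf Z$ the coordinate $\gamma$ has class $L-1-H_1$, and $L=2H_1-y$. The equivariant form of \cite[Proposition 4.4]{Fu} gives
\begin{equation}\label{eq:segre}
\Phi_\cA=\int_{\mathbf Y}\frac1{h-L}-\int_{\mathbf Z}\frac{\sum_ks_k\,(h-L)^{-k}}{(h-L)(h-1-H_1)},
\end{equation}
where $s_k$ is the part of the Segre class $s(\mathbf Z,\mathbf Y_\infty)$ of codimension $k$ in $\mathbf Y_\infty$. The first term has poles only at $h=0,2$, and the second only at $h=0,1$.

\begin{lemma}\label{lem:top}
The polar part of $\Phi_\cA$ at $h=2$ is $\frac32(h-2)^{-3}-\frac{45}4(h-2)^{-1}$.
\end{lemma}

\begin{proof}
We localize at the fixed section $m=\kappa=c=0$, where $L=2+y$. There the three coordinates of $m$ have class $1$. Since $c_1(W/\mathbb C\sigma)=E$, the coordinate $\kappa$ has class $1+y+E-\nu$. The coordinates of $c$ have classes $2+y-2\nu$ and $2+E-2\nu$. So the polar part is
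\[
\frac14\int_{\mathbf B}\frac{1+\omega_1+\omega_2+\omega_3}{h-2-y},
\]
where $\omega_k$ is the complete symmetric function of degree $k$ in $\nu-y-E$, $\nu-y/2$ and $\nu-E/2$. By \eqref{eq:int}, $\omega_1y^2=6$, $\omega_2y=0$ and $\omega_3=-45$.
\end{proof}

\subsection{The base scheme}
We will need only the terms of order at least three in the pole at $h=1$. These involve $H_1^2$. So we may ignore any closed subset of $\mathbf Z$ whose image under $f$ has dimension at most one. Call such a subset \emph{negligible}.

Let $J$ be the ideal of $\mathbf Z$ in the eightfold $\mathbf Y_\infty$. Call a point \emph{regular} if $J$ is generated there by a regular sequence of five functions. On the regular locus the normal bundle is $\cF\otimes L$, for a rank five bundle $\cF$ of sextics. The substitution $x\mapsto1/x$ acts on $\mathbf Y$, exchanging $p$ with $1/q$. We call it the \emph{mirror}.

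\begin{lemma}\label{lem:base}
Up to a negligible set, $\mathbf Z$ is the union of the following threefolds and their mirror images:
\[
Z_1:\ f=n\delta,\qquad Z_2:\ f=n\sigma,\qquad Z_3:\ n=x_0\ell_q,\qquad Z_4:\ q=0,\qquad Z_5:\ q=\infty .
\]
On the last three, $f=-nl$ and $\Delta=l^2$ with $l\in W$. The first two are their own mirror images. The component $Z_5$ has multiplicity two, and the others have multiplicity one.

Up to a negligible set, $\mathbf Z$ is regular except along $\Sigma$, its mirror image, and $\Sigma_0$. Here $\Sigma\subset Z_4$ is the surface where $l/x_0$ divides $n$, and $\Sigma_0\subset Z_2$ is the surface $p=q$. At a general point of these surfaces, $J=(y_1,\dots,y_4,\Lambda^2,\Lambda u)$ in suitable local coordinates.
\end{lemma}

\begin{proof}
At a point of $\mathbf Z$, the form $\Delta\in\operatorname{Sym}^2W$ is the square of a quadric $l$, and $f=\pm nl$. Then $l\in W$ or $l$ is a multiple of $\delta$. Indeed, $W$ and $\mathbb C\delta$ are the eigenspaces of the involution $x\mapsto pq/x$. When this involution degenerates, $W$ consists of all quadrics vanishing at $0$, or of all those vanishing at $\infty$.

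\emph{The case $l=\delta$.} By \eqref{eq:cond}, the points with $l=\delta\notin W$ lie on $Z_1$, apart from a curve where $n=\sigma$. For $p\ne q$ we can use coordinates $f=\sigma A+\beta\delta n$ and $\Delta=\beta^2\delta^2-\sigma c$, with $A$ a quadric and $c\in W$. Then $Z_1$ is given by $A=c=0$ and $\beta=1$. Write $A=Tn+A'$, with $T$ a scalar and $A'$ in a complement of $n$. Then
\[
F_0=A'\bigl(\sigma A'+2n(T\sigma+\delta)\bigr)+n^2(c+T^2\sigma+2T\delta).
\]
If $n$ and $\delta$ are coprime, it follows that $J=(A',\,c+T^2\sigma+2T\delta)$. So the point is regular, with $\cF=n\cdot(\text{quartics})$, and $Z_1$ has multiplicity one.

The forms $n$ and $\delta$ share a root along the divisors $n=\delta$, $p=0$, $q=\infty$ and $p=q$ of $Z_1$. The first three are negligible. At a general point of the last, use \eqref{eq:explicit}. There $\kappa=0$, $n=\ell_pn'$ and $m=(x+p)n'$, and nearby
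\[
F_0=\sigma m^2+2\kappa xmn_--cn^2+O(\kappa^2).
\]
The derivatives in $m$ and $c$ span a four-dimensional space of multiples of $\ell_p^2$. The derivative in $\kappa$ has a simple zero at $p$. So $dF_0$ has rank five, and the point is regular.

\emph{The case $l\in W$.} Choose the sign of $l$ so that \eqref{eq:cond} holds. Nearby we write $\Delta=l^2+\Lambda\sigma l^*$, where $l^*\in W$ is independent of $l$. Then $(l,\Lambda)$ are local coordinates in place of $(\kappa,c)$. The forms $g=(f+nl)/\ell_p$ and $g'=(f-nl)/\ell_q$ are cubics, and
\begin{equation}\label{eq:gg}
F_0=gg'-\Lambda n^2l^*,\qquad \ell_pg-\ell_qg'=2nl .
\end{equation}
Using the mirror, assume that $g=0$ at our point. As $m$ varies, $g$ runs through all cubics with
\[
g(q)=\psi:=2l(q)n(q)/\ell_p(q).
\]
Away from $E$ we have $\psi=2\kappa e\,x_0(q)\,x_\infty(q)^2$, and $\psi$ does not vanish identically over $E_1$ or $E_2$. So the equations $g=\Lambda=0$ define the cycle $Z_2+Z_3+Z_4+2Z_5$.

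Suppose that $g'=-2nl/\ell_q$ does not divide $n^2l^*$. Then \eqref{eq:gg} shows that $J=(g,\Lambda)$. So the point is regular, with
\begin{equation}\label{eq:F}
\cF=g'\cdot(\text{cubics})+\mathbb C\,n^2l^* .
\end{equation}
It remains to examine the points where $l$ divides $n\ell_ql^*$. The forms $l$ and $l^*$ can share only a root at $0$ or $\infty$.
\begin{itemize}
\item On $Z_3$ the roots of $f$ then lie in $\{0,\infty,q\}$. On $Z_5$ at most one root of $f$ is different from $\infty$, counted without multiplicity. Both loci are negligible.
\item On $Z_4$ either $l=x_0^2=\delta$, and the point lies on $Z_1$, or the point lies on $\Sigma$.
\item On $Z_2$ the form $\ell_p$ divides $nl^*$. The mirror argument also applies at this point, so at an irregular point $\ell_q$ divides $nl^*$ too. The only divisor of $Z_2$ on which both hold is $\Sigma_0$.
\end{itemize}

\emph{The two surfaces.} Near a general point of $\Sigma$ or $\Sigma_0$, take $l^*=x$ and divide with remainder: $n^2x=g'k+\rho$. By \eqref{eq:gg}, $J=(g-\Lambda k,\ \Lambda\rho)$. The four equations $g=\Lambda k$ cut out a smooth fourfold, on which we compute to first order. Write $n=(x-r)n'$, where $r$ is near the multiple root of $g'$. Along either surface $k=-xn'/2$.

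Near $\Sigma$, the equation $g(q)=\psi$ gives $q=0$ to first order. With $l=x(x-r')$, we get
\[
g'=-2n'\bigl[(x-r)(x-r')+\Lambda\ell_p/4\bigr].
\]
Near $\Sigma_0$, write $l=\sigma+\kappa x$ and $r-p=\omega(q-p)$, where $\omega=\tilde ep/n'(p)\ne0,1$. The equation $g(q)=\psi$ gives $\Lambda=-4(1-\omega)\kappa$, and
\[
g'=-2n'\bigl[(x-r)(x-p)+\omega\kappa x\bigr].
\]
Modulo the bracket, $(x-r)^2$ is $(r'-r)(x-r)-\Lambda\ell_p/4$ in the first case and $-\omega\bigl((q-p)(x-r)+\kappa x\bigr)$ in the second. In both cases the two coefficients are independent linear forms in the normal coordinates $\Lambda,u$ of the surface, where $u=r'-r$ or $u=q-p$. Since $\rho$ vanishes on the surface, its coefficients generate the ideal $(\Lambda,u)$.
\end{proof}

\begin{lemma}\label{lem:mid}
Near $h=1$ we have $\Phi_\cA=-27(h-1)^{-4}+32(h-1)^{-3}+O\bigl((h-1)^{-2}\bigr)$.
\end{lemma}

\begin{proof}
Put $\phi=-c_1(\cF)$. On the regular locus the numerator in \eqref{eq:segre} is $[\mathbf Z](h^{-5}+\phi h^{-6}+\cdots)$. Using $L=2H_1-y$, a component of multiplicity one therefore contributes
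\begin{equation}\label{eq:contrib}
-H_1^3\,(h-1)^{-4}+\bigl(4H_1^3-H_1^2\phi+H_1^2y\bigr)(h-1)^{-3}.
\end{equation}

The components $Z_1$ and $Z_2$ are copies of $\mathbf B$. The component $Z_3$ is $\PP(W)$, with hyperplane class $d$ and relation $d^2=d\lambda$. On $Z_4$ and $Z_5$ the form $l$ moves in a constant pencil, whose class we also call $d$. Thus $Z_4$ is $\PP(N)|_{q=0}\times\PP^1$, with $\nu^2d=\nu dy=1$. Also $Z_5=(\PP^1)^3$, with classes $\nu,d,y$.

On every component except $Z_3$, the bundle $\cF$ is $n\cdot(\text{quartics})$, so $\phi=5\nu$. On $Z_3$, formula \eqref{eq:F} gives $\phi=4d+(2\mathsf q+\lambda-d)$, because $g'$ is a multiple of $x_0l$ and $l^*$ spans $W/\mathbb Cl$. We obtain:
\[
\begin{array}{c|c|c|ccc|c}
&\text{copies}\times\text{multiplicity}&H_1&H_1^3&H_1^2\phi&H_1^2y&4H_1^3-H_1^2\phi+H_1^2y\\\hline
Z_1&1&\nu+\lambda&3&10&6&8\\
Z_2&1&\nu+y&12&30&6&24\\
Z_3&2&d+\mathsf q&3&10&4&6\\
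Z_4&2&\nu+d&3&10&2&4\\
Z_5&4&\nu+d&0&0&2&2
\end{array}
\]
The totals are $-27$ and $60$.

Along each irregular surface, blow up $\Lambda=u=0$. This does not change the pushforward of the Segre class, and it makes the base scheme regular. It adds a $\PP^1$-bundle over the surface, with multiplicity two, and $\phi$ has degree one on its fibres. By \eqref{eq:contrib}, the coefficient of $(h-1)^{-3}$ decreases by twice the degree of $H_1^2$ on the surface. On $\Sigma$ we have $f=x_0(x-r)^2n'$, so this degree is $4$. On $\Sigma_0$ we have $f=\ell_p^3n'$, so it is $6$. The coefficient is therefore $60-2(4+4+6)=32$.
\end{proof}

\subsection{The count}
\begin{proposition}\label{prop:A}
We have $\deg\cA=947$ and $\mu(\cA)=17{,}622$.
\end{proposition}

\begin{proof}
Since $F_3=0$ on $\cA$, the denominator of $\Phi_\cA$ divides $h^7(h-1)^5(h-2)^3$. Also $\Phi_\cA=O(h^{-10})$ at infinity. The residue theorem and Lemmas~\ref{lem:top} and~\ref{lem:mid} give
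\[
\deg\cA=\bigl(\operatorname{Res}_{h=2}+\operatorname{Res}_{h=1}\bigr)\,h^7(h-1)^2\Phi_\cA=1104-157=947 .
\]
Since $h^4=(h-1)^3(h+3)+6h^2-8h+3$, they also give
\[
\mu(\cA)-6\deg\cA=\bigl(\operatorname{Res}_{h=2}+\operatorname{Res}_{h=1}\bigr)\,h^7(h-1)^3(h+3)\Phi_\cA=12048-108 .
\]
Hence $\mu(\cA)=5682+11940=17{,}622$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:census}]
By Lemmas~\ref{lem:linear} and~\ref{lem:R} and Proposition~\ref{prop:A}, the seven distinct components in Table~\ref{tab} account for degree at least
\[
947+406+2\cdot36+7+2\cdot1+4+4=1442 .
\]
The cycle $\cC_0$ is effective, and its degree is $1442$ by Proposition~\ref{prop:Br}(a). So there is no other component, the multiplicities are exact, and $\deg\cR=406$. Therefore
\[
\mu(\cC_0)=17622+5448+2\cdot330+42+2\cdot6+24+24=23{,}832 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:red} and~\ref{prop:mu0} and Theorem~\ref{thm:census}, there are
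\[
301{,}410-2\cdot23{,}832=253{,}746
\]
solutions $(F,t,\tilde t)$, all simple. Each $F$ lies in the open set where it is traced by exactly six labeled four-bars, forming three cognates. This gives $761{,}238$ linkages and $1{,}522{,}476$ labeled solutions.
\end{proof}

\end{document}
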